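\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Non-uniqueness in inverse backscattering]{Non-uniqueness in inverse backscattering for real potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a real short-range potential in the Schr\"odinger equation $(\Delta-q+k^2)u=0$ need not be determined by its backscattered far field. In every sufficiently large dimension we construct two radial, real-analytic potentials, decaying like $|x|^{-2}$ and without bound states, whose backscattering data agree at all frequencies and in all directions. One is positive everywhere and the other is negative everywhere. In dimension three we prove the same non-uniqueness for a pair of inverse-square potentials.
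\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of inverse scattering is to identify a potential from the waves that it deflects. Often the receiver sits at the emitter, and only the echo is recorded. The echo depends on as many variables as the potential, and to first order it is the Fourier transform of the potential. It is therefore natural to expect that no information is lost. In this paper we show that even the sign of the potential can be lost.

Let $q$ be a real potential in $\R^n$, $n\geq3$. If $q$ decays rapidly, the plane wave with frequency $k>0$ and direction $\theta\in\Sph^{n-1}$ generates the solution of
\[
(\Delta-q+k^2)u=0,\qquad u-e^{ik\theta\cdot x}\ \text{outgoing},
\]
whose far-field pattern we normalize as
\[
u^\infty_q(k,\theta,\theta')=(2\pi)^{-n}\int e^{-ik\theta'\cdot x}q(x)u(x)\,dx .
\]
If $S(k)$ is the scattering matrix, then $-i\pi k^{n-2}u_q^\infty$ is the kernel of $S(k)-I$. As usual, this defines $u_q^\infty$ for \emph{short-range} potentials, those which are $O(|x|^{-\rho})$ for some $\rho>1$. For all potentials considered below, $u_q^\infty$ is continuous in $\theta'\neq\theta$. The full scattering matrix determines a bounded short-range potential \cite{EW}. The inverse backscattering problem is the following question.
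\begin{itemize}
\item[(Q)] \textsl{Do the values $u_q^\infty(k,\theta,-\theta)$, for all $k>0$ and $\theta\in\Sph^{n-1}$, determine $q$?}
\end{itemize}
Caro, Helin and Lassas \cite{CHL} took this open problem as their point of departure and solved a statistical version of it. In their setting, second order and multiple scattering are negligible at high frequency. We work in a regime where multiple scattering cancels the contribution of single scattering at every frequency.

Our main result is a negative answer to (Q).

\begin{theorem}\label{thm:main}
There exist $n_0$ and $c_*>0$ with the following property. For every $n\geq n_0$ there are real-valued, radial, real-analytic potentials $q_+>0$ and $q_-<0$ on $\R^n$ such that
\[
u^\infty_{q_+}(k,\theta,-\theta)=u^\infty_{q_-}(k,\theta,-\theta)\qquad\text{for all }k>0,\ \theta\in\Sph^{n-1}.
\]
The operators $-\Delta+q_\pm$ have no eigenvalues, and
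\[
q_\pm(x)=\pm\frac{c_*\sqrt n}{1+|x|^2}\,\big(1+o(1)\big)\qquad\text{as }n\to\infty,\text{ uniformly in }x.
\]
\end{theorem}

The pair $\lambda^2q_\pm(\lambda x)$ also has equal data. Letting $\lambda\to0$, we see that uniqueness fails in every neighbourhood of zero for the short-range norm $\sup\jb{x}^\rho|q|$, $1<\rho<2$. In dimension three we have an elementary example, at the price of a singularity at the origin.

\begin{theorem}\label{thm:three}
There exist $c_-\in(-\frac14,0)$ and $c_+\in[1,\frac94]$ such that the potentials $c_-|x|^{-2}$ and $c_+|x|^{-2}$ in $\R^3$ have the same backscattered far field for all $k>0$ and $\theta\in\Sph^2$. The operators are the Friedrichs extensions.
\end{theorem}

To our knowledge these are the first counterexamples to (Q) in dimension greater than one. They do not settle (Q) for compactly supported potentials. We also do not obtain a smooth example in $\R^3$, and we have not estimated $n_0$. The tail $|x|^{-2}$ is essential to the construction: Proposition \ref{prop:faster} shows that, in the class where the examples are found, a power gain at low frequency restores uniqueness.

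Let us describe the proof of Theorem \ref{thm:main}. We write the Fourier transform of the potential as a constant times $|\eta|^{2-n}a(|\eta|^2)$. Normalizing the data in the same way gives a function $B_n(a)$ of $E=4k^2$. In high dimension successive momentum transfers are almost orthogonal, so their squares add up. We prove that $B_n(a)$ converges to
\begin{equation}\label{eq:limit}
B_\infty(a)(E)=\sum_{j\geq1}\frac1{j!}\Big(\frac{-i}{\sqrt\pi}\Big)^{j-1}\int_{\substack{u_1+\dots+u_j=1\\ u_m>0}}\ \prod_{m=1}^j\frac{a(Eu_m)}{\sqrt{u_m}}\,du_1\cdots du_{j-1}.
\end{equation}
For real $a$, the real part of $B_\infty$ is odd in $a$ and the imaginary part is even. Moreover $B_\infty(\kappa e^{-s})$ is a multiple of $e^{-E}$, and it is purely imaginary for a suitable $\kappa>0$. Thus $\pm\kappa e^{-s}$ have the same limiting data.

The main work is to return to finite $n$. The data are complex and the potentials are real, so both potentials have to be adjusted. Their difference controls the real part of the equation. Their sum controls the imaginary part, but only through double scattering, and inverting this loses half a derivative. We compensate for the loss by showing that the Born terms of order at least three gain two thirds of a derivative, uniformly in $n$.

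Earlier work on (Q) gives positive results for more rapidly decaying potentials. Eskin and Ralston \cite{ER1,ER2} showed that the backscattering map is a local isomorphism near generic potentials; see also \cite{St2,MU}. For smooth compactly supported potentials in $\R^3$, uniqueness holds if the two potentials are ordered \cite{St1}, if they are small, or if their difference is angularly controlled, for instance radial \cite{RU}. Our examples are ordered and radial, and can be made small in any $C^m$ norm. Backscattering also determines singularities \cite{GU,RV} and, under a sign condition, a convex support \cite{HZZZ}. For random potentials see \cite{LPS,CHL,WXZ}. Non-uniqueness without compact support is known for the different problem of scattering at a fixed energy \cite{Sa,GN}.

We borrow several ideas. Estimating the Born series in momentum space with H\"older norms goes back to Friedrichs and Faddeev and is the method of \cite{ER1}. The separate treatment of second order and multiple backscattering follows \cite{CHL}. The symmetrization that produces $1/j!$ in \eqref{eq:limit} is the one used in the eikonal approximation \cite{LS}. The amplitude of the inverse-square potential is a classical object; see \cite{DO}.

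The plan is as follows. Section \ref{sec:pot} introduces the potentials, and Section \ref{sec:direct} treats the direct problem uniformly in the dimension. Section \ref{sec:back} proves the smoothing estimates and identifies the limit \eqref{eq:limit}. Theorems \ref{thm:main} and \ref{thm:three} are proved in Sections \ref{sec:constr} and \ref{sec:three}; the latter is independent of the rest. Appendix \ref{app} contains two estimates for Abel integrals.

\section{Radial potentials}\label{sec:pot}

Implicit constants never depend on $n$ or $E$. We write $\jb x=(1+|x|^2)^{1/2}$.

\subsection{Function spaces}
On $(0,\infty)$ let
\[
D=s\frac d{ds},\qquad w(s)=\frac{e^{-\sqrt s}}{1+s},\qquad w_E(s)=w(\min(s,E)).
\]
For $0<E\leq\infty$ and $0\le\gamma\le1$, these weights satisfy
\begin{align}
w_E(s')w_E(s'')&\leq\frac{4\,w_E(s)}{1+\min(s',s'',E)}&&\text{if }\sqrt s\leq\sqrt{s'}+\sqrt{s''},\label{eq:w1}\\
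e^{-t}\,\frac{w(s-t)}{(1+s-t)^\gamma}&\lesssim e^{-t/2}\,\frac{w(s)}{(1+s)^\gamma}&&\text{if }0\leq t\leq s.\label{eq:w2}
\end{align}
For $0<\beta<1$, let $Z^\beta_\gamma$ be the space of complex functions $f\in C^{12}(0,\infty)$ such that
\[
|D^jf(s)|+\frac{|D^jf(se^h)-D^jf(s)|}{((1+s)|h|)^\beta}\leq C\frac{w(s)}{(1+s)^\gamma},\qquad j\leq12,\quad 0<|h|\leq\frac1{1+s}.
\]
The norm is the least $C$. Closed balls are closed under pointwise limits. If $\beta'<\beta$ and $\gamma'<\gamma$, then for every $\varepsilon>0$
\begin{equation}\label{eq:interp}
\|f\|_{Z^{\beta'}_{\gamma'}}\leq\varepsilon\|f\|_{Z^\beta_\gamma}+C_\varepsilon\sup_{s\leq C_\varepsilon}|f(s)|.
\end{equation}
For large $s$ this follows from the weights, and for bounded $s$ it is the usual interpolation inequality in the variable $\log s$. We set
\[
X=Z^{1/12}_0,\qquad Y=Z^{7/12}_{1/2},\qquad \|a\|_E=\max_{j\leq5}\,\sup_s\frac{|D^ja(s)|}{w_E(s)}\leq\|a\|_X .
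\]
By cutting off and mollifying in $\log s$, each $a\in X$ is a locally uniform limit of functions in $C_c^\infty=C_c^\infty(0,\infty)$ whose $X$-norms are at most $C\|a\|_X$.

Double scattering will lead to the product
\[
(a\star b)(s)=\int_0^1\frac{a(su)\,b(s(1-u))}{\sqrt{u(1-u)}}\,du .
\]
The next lemma is a weighted form of the Hardy--Littlewood theorems on fractional integrals \cite{HL}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:abel}
The product $\star$ is bounded from $X\times X$ to $Y$. The map $b\mapsto e^{-s}\star b$ has a bounded right inverse $Y\to X$ which preserves real functions.
\end{lemma}

\subsection{Regularity and decay of the potentials}
To $a\in X$ we associate
\[
q_a(x)=\int_{\R^n}e^{ix\cdot\eta}\,\tilde a(\eta)\,d\eta,\qquad \tilde a(\eta)=\gamma_n|\eta|^{2-n}a(|\eta|^2),\qquad \gamma_n=\frac{\pi^{-3/2}}{|\Sph^{n-2}|}.
\]
This potential is radial, and it is real if $a$ is real. It is real-analytic because $\tilde a$ is integrable and decays exponentially. Note that $c_n:=\sqrt n\,\gamma_n|\Sph^{n-1}|\to\sqrt2/\pi$.

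\begin{lemma}\label{lem:pot}
For large $n$, the function $\pi\sqrt{2n}\,(1+|x|^2/2n)\,q_a(x)$ is bounded by $C\|a\|_X$. For $a=e^{-s}$ it tends to $1$ as $n\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $\omega$ be uniformly distributed on $\Sph^{n-1}$ and $\Omega_n(u)=\Ex\exp(i\sqrt{2nu}\,\omega_1)$. In polar coordinates,
\begin{equation}\label{eq:qa}
q_a(x)=\frac{c_n}{2\sqrt n}\int_0^\infty a(s)\,\Omega_n(s|x|^2/2n)\,ds .
\end{equation}
The density of $\sqrt n\,\omega_1$ converges in $L^1$ to the Gaussian, and its fourth derivative is bounded in $L^1$. Hence $|\Omega_n(u)|\lesssim(1+u)^{-2}$, and $\Omega_n\to e^{-u}$ both uniformly and in $L^1$. The two claims follow from \eqref{eq:qa}.
\end{proof}

\section{Direct scattering in high dimension}\label{sec:direct}

Fix $k$ and $\theta$. Put $\xi=-2k\theta$ and $E=|\xi|^2$, and rotate so that $\xi=\sqrt E\,e_1$. Suppose first that $a\in C_c^\infty$, so that $q=q_a$ is a Schwartz function. Let $R_0=(-\Delta-k^2-i0)^{-1}$, $u_0=e^{ik\theta\cdot x}$ and $u_j=-R_0(qu_{j-1})$. Writing $qu_{j-1}=\int e^{i(k\theta+\eta)\cdot x}T_j(\eta)\,d\eta$, we have $T_1=\tilde a$ and
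\begin{equation}\label{eq:born}
u_j=\int\frac{e^{i(k\theta+\eta)\cdot x}\,T_j(\eta)}{\eta\cdot(\xi-\eta)+i0}\,d\eta,\qquad
T_{j+1}(\eta)=\int\frac{\tilde a(\eta-\eta')\,T_j(\eta')}{\eta'\cdot(\xi-\eta')+i0}\,d\eta'.
\end{equation}
The $j$-th Born term of $u^\infty_q(k,\theta,\theta')$ is $T_j(k\theta'-k\theta)$.

An inversion flattens the singular sphere. Set $\eta=\sqrt E\,y/|y|^2$ and $T_j(\eta)=\gamma_n|\eta|^{2-n}t_j(y)$. We have $|\eta-\eta'|=\sqrt E\,|y-y'|/(|y||y'|)$ and $d\eta'=E^{n/2}|y'|^{-2n}dy'$. So \eqref{eq:born} becomes $t_1(y)=a(E/|y|^2)$ and $t_{j+1}=Kt_j$, where
\begin{equation}\label{eq:K1}
Kt(y)=\gamma_n\int\frac{\alpha(y,y')\,t(y')}{|y-y'|^{n-2}\,(y_1'-1+i0)}\,dy',\qquad
\alpha(y,y')=\frac1{|y'|^2}\,a\Big(\frac{E|y-y'|^2}{|y|^2|y'|^2}\Big).
\end{equation}
Write $y=(1+v/\sqrt n,z)$ and $y'=(1+v'/\sqrt n,z')$, with $z'=z+\ell\omega$ and $\omega\in\Sph^{n-2}$. If $\Ex$ denotes the average over $\omega$, then
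\begin{equation}\label{eq:K2}
Kt(y)=\pi^{-3/2}\int_0^\infty\Ex\int_\R\phi_n\Big(\frac{v'-v}\ell\Big)\frac{\alpha(y,y')\,t(y')}{v'+i0}\,dv'\,d\ell,
\end{equation}
where $\phi_n(g)=(1+g^2/n)^{1-n/2}$. We use \eqref{eq:K2} to define $t_j$ whenever $\|a\|_E<\infty$. These functions depend on $y$ only through $v$ and $|z|$. Put
\[
\nu(y)=|y|^{-1}+(|v||y|)^{-1/2}.
\]

\begin{proposition}\label{prop:t}
For every $A$ there are $n_0,M,C$ such that the following holds for $n\geq n_0$, $E>0$ and $\|a\|_E\leq A$. If $L$ is a product of at most three factors $v\partial_v$ or $z\cdot\nabla_z$, then
\[
|Lt_j(y)|+\frac{|\partial_vLt_j(y)|}{\nu(y)}\leq C\,2^{-j}\,(1+|y|^{-1})^{M+3}\,w_E(E/|y|^2).
\]
For $j\geq2$ the right-hand side can be multiplied by $\min\big(|y|^{-1},(1+E)^{-1/5}\big)$.
\end{proposition}

In particular we can define $B_n(a)(E)=\sum_{j\geq1}t_j(e_1)$.

\begin{proposition}\label{prop:far}
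Let $a\in X$ be real, $\|a\|_X\leq A$ and $n\geq n_0(A)$. Then $u^\infty_{q_a}$ is continuous for $\theta'\neq\theta$, and
\[
u^\infty_{q_a}(k,\theta,-\theta)=\gamma_n(2k)^{2-n}B_n(a)(4k^2).
\]
\end{proposition}

\subsection{Estimates for the Born series}

\begin{proof}[Proof of Proposition \ref{prop:t}]
Let $r=|y|$, $R=(r^2+\ell^2)^{1/2}$ and $g=(v'-v)/\ell$. Let $\tau=\omega\cdot z/|z|$, with any unit vector in place of $z/|z|$ if $z=0$, and put
\[
\Theta=(1+|g|/\sqrt n)(1-|\tau|)^{-1/2}.
\]
If $R'^2=y_1'^2+|z|^2+\ell^2$, then $|y'|^2\geq(1-|\tau|)R'^2$ and $R\leq R'(1+|g|/\sqrt n)$. Together with the triangle inequality this gives $R/\Theta\leq|y'|\leq2\Theta R$. From the explicit forms of $\phi_n$ and of the density of $\tau$, for every $p$
\begin{equation}\label{eq:moment}
\big(\phi_n+|\phi_n'|+|\phi_n''|\big)(g)\ \Ex\,\Theta^p\leq C\jb g^{-4}\qquad\text{if }n\geq n_0(p),
\end{equation}
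with $C$ independent of $p$. For this reason the constants in the first two steps do not depend on $M$, once $n\geq n_0(M)$.

\emph{Step 1: one application of $K$.} Let $\psi$ be one of the weights $\psi_{l,m}(r)=(1+1/r)^{M+l}r^{-m}$, $l+m\leq3$, and set
\[
\|t\|_\psi=\sup_y\frac{|t(y)|+|\partial_vt(y)|/\nu(y)}{\psi(r)\,w_E(E/r^2)} .
\]
Here $t$ is continuous on $y\ne0$ and is $C^1$ in $v$ for $v\ne0$. Suppose that $\|t\|_\psi\leq1$. Let $s'=E/|y'|^2$ and let $s''$ be the argument of $a$ in \eqref{eq:K1}. For $i,i'\in\{0,1\}$ and an absolute $p$,
\begin{equation}\label{eq:alpha}
|\partial_v^i\partial_{v'}^{i'}\alpha|\lesssim A\,\Theta^pR^{-2}\,(\ell^{-1}+r^{-1})^i\,\ell^{-i'}\,w_E(s'').
\end{equation}
Also $\psi(|y'|)\leq\Theta^{M+3}\psi(R)$ and $\nu(y')\leq\Theta\ell^{-1}(1+|v'/\ell|^{-1/2})$. By \eqref{eq:w1} and \eqref{eq:moment}, the function $H=\phi_n(g)\,\Ex[\alpha\,t(y')]$ satisfies
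\begin{equation}\label{eq:H}
|\partial_v^i\partial_{v'}H|\lesssim A\,w_E(E/r^2)\,\frac{\psi(R)}{R^2}\,(\ell^{-1}+r^{-1})^i\,\frac{1+|v'/\ell|^{-1/2}}{\ell\,\jb g^4}.
\end{equation}
For any constant $c$ we have $\int\partial_v^iH\,(v'+i0)^{-1}dv'=-\int\partial_v^i\partial_{v'}H\,(\log(v'+i0)-c)\,dv'$. We take $c=\log(v+i\ell)$ and use
\[
\int_\R\frac{1+|g+b|^{-1/2}}{\jb g^4}\,\big|\log(g+b+i0)-\log(b+i)\big|\,dg\lesssim\frac1{1+|b|},\qquad b=\frac v\ell .
\]
For large $|b|$ this bound holds because the difference of logarithms is $O(\jb g/|b|)$ when $|g|\leq|b|/2$. We obtain
\[
|\partial_v^iKt(y)|\lesssim A\,w_E(E/r^2)\int_0^\infty(\ell^{-1}+r^{-1})^i\,\frac\ell{|v|+\ell}\,\frac{\psi(R)}{R^2}\,d\ell .
\]
If $R\leq\frac12$, then $|v|\geq\frac12$. Considering this case and $R\geq\frac12$ separately, we find
\[
\frac\ell{|v|+\ell}\lesssim\frac R{1+R},\qquad\frac1{|v|+\ell}\lesssim\nu(y)\Big(1+\sqrt{r/\ell}\Big)\frac R{1+R}.
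\]
Furthermore $\psi(R)/\psi(r)\leq\vartheta^M$, where
\[
\vartheta=\frac{r(1+R)}{R(1+r)}=1-\frac{1-\jb\sigma^{-1}}{1+r},\qquad\sigma=\frac\ell r .
\]
Altogether,
\begin{equation}\label{eq:step1}
\frac{|Kt|+|\partial_vKt|/\nu}{\psi(r)\,w_E(E/r^2)}\lesssim A\int_0^\infty\frac{\vartheta^{M-1}}{1+r}\,\frac{1+\sigma^{-1/2}}{1+\sigma^2}\,d\sigma .
\end{equation}
The factor $\vartheta^{M-1}/(1+r)$ is at most $1$, and at most $[(M-1)(1-\jb\sigma^{-1})]^{-1}$. So the integral tends to zero as $M\to\infty$, uniformly in $r$.

\emph{Step 2: derivatives.} Let $\cD=v\partial_v+z\cdot\nabla_z$. Apart from $\alpha$, the kernel in \eqref{eq:K1} is invariant under simultaneous translations of $z,z'$. It is also homogeneous of degree $1-n$ under simultaneous dilations about $e_1$. Hence $\nabla_z^m\cD^lKt$ is a Leibniz sum of operators of the form \eqref{eq:K2}, applied to $\nabla_z^{m-m'}\cD^{l-l'}t$, in which $\alpha$ is replaced by
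\[
(\nabla_z+\nabla_{z'})^{m'}(\cD+\cD'+1)^{l'}\alpha .
\]
Here the $z$-derivatives are taken along arbitrary unit vectors. This function satisfies \eqref{eq:alpha} with the extra factor $(1+1/r)^{l'}r^{-m'}$, and only five derivatives of $a$ are involved. Therefore \eqref{eq:step1} holds for $\nabla_z^m\cD^lKt$ and $\psi_{l,m}$ whenever
\[
\|t\|_*:=\max_{l+m\leq3}\|\nabla_z^m\cD^lt\|_{\psi_{l,m}}\leq1 .
\]
The same bounds justify differentiating under the integral. Choose $M=M(A)$ so that $\|Kt\|_*\leq\frac12\|t\|_*$. Since $\|t_1\|_*\lesssim A$, $|z|\leq r$ and $v\partial_v=\cD-z\cdot\nabla_z$, the first claim follows.

\emph{Step 3: the gain for $j\geq2$.} The factor $(1+r)^{-1}$ is present in \eqref{eq:step1}. For the other gain we keep the denominator in \eqref{eq:w1}, which was discarded in \eqref{eq:H}. Since $E/s'=|y'|^2$ and $E/s''\leq|y'|^2/\sigma^2$,
\[
\frac1{1+\min(s',s'',E)}\lesssim(1+E)^{-1/5}\big(\Theta\,(1+r)\jb\sigma(1+\sigma^{-1})\big)^{2/5}.
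\]
With this factor inserted, the integral in \eqref{eq:step1} is $O((1+E)^{-1/5})$ uniformly in $r$.
\end{proof}

\subsection{The far-field pattern}
We need to pass to the limit in \eqref{eq:K2} in two situations.

\begin{lemma}\label{lem:conv}
Fix $E$. Suppose that $\|a_m\|_E\leq A$ and $a_m\to a$ locally uniformly.
\begin{itemize}
\item[(a)] If $n\geq n_0(A)$ is fixed and $\|a\|_E\le A$, then the functions $t_j$ of $a_m$ converge pointwise to those of $a$.
\item[(b)] If $n=n_m\to\infty$, they converge pointwise as functions of $(v,|z|)$. The limits satisfy the same recursion with
\[
\phi_n(g)=e^{-g^2/2},\quad |y|^2=1+|z|^2,\quad|y-y'|=\ell,\quad|z'|^2=|z|^2+\ell^2,\quad |y'|^2=1+|z'|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. By the bounds above, the $t_j$ are locally equicontinuous in $(v,|z|)$, so they converge locally uniformly. In case (b), $\tau\to0$ in probability. With the uniform integrability given by \eqref{eq:moment}, this shows that $H$ converges for fixed $\ell,v'$. The functions $H$ are $O(\jb g^{-4})$, and they are uniformly H\"older continuous in $v'$ by \eqref{eq:H}. So the singular integrals in $v'$ converge. These are $O(\psi_{0,0}(R)/R^2)$, and dominated convergence applies in $\ell$.
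\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
We use the following standard facts \cite{Ag}, \cite[Ch.~6]{Ya}. Let $L^{2,\delta}=L^2(\jb x^{2\delta}dx)$. The operator $R_0:L^{2,3/4}\to L^{2,-3/4}$ and the normalized Fourier restriction $\Gamma_k:L^{2,3/4}\to L^2(\Sph^{n-1})$ are bounded. If $q$ is real and $|q|\le C\jb x^{-3/2}$, then $I+qR_0$ is invertible on $L^{2,3/4}$ for every $k>0$, and
\[
S(k)=I-2\pi i\,\Gamma_k(I+qR_0)^{-1}q\,\Gamma_k^* .
\]
So the scattering matrix of $\lambda q_a$ is real-analytic in $\lambda\in\R$. Its Taylor coefficients at $0$ are the Born terms.

Approximate $a$ by $a_m\in C_c^\infty$ as in Section \ref{sec:pot}. By Lemma \ref{lem:pot} and \eqref{eq:qa}, $\jb x^{3/2}(q_{a_m}-q_a)\to0$ uniformly, so the Born terms converge in operator norm. By Lemma \ref{lem:conv}(a) and dominated convergence, the $j$-th Born term of $q_a$ has the kernel
\[
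-i\pi k^{n-2}\gamma_n|k\theta'-k\theta|^{2-n}\,t_j(y),\qquad v=0,\quad|y|=2/|\theta'-\theta|\geq1 .
\]
This kernel is continuous off the diagonal, and it is bounded by a multiple of the integrable kernel $2^{-j}|\theta'-\theta|^{2-n}$. The Taylor series thus converges for $|\lambda|<2$. By analyticity it represents the scattering matrix at $\lambda=1$.
\end{proof}

\section{The backscattering map}\label{sec:back}

We split the data into single, second order and multiple backscattering:
\[
B_n(a)=a+B_n^{(2)}(a)+B_n^{(\geq3)}(a),
\]
and likewise for $B_\infty$.

\begin{proposition}\label{prop:smooth}
If $\|a\|_X\leq A$ and $n\geq n_0(A)$, then
\[
\|B_n^{(2)}(a)\|_{Z^{1/3}_{1/3}}+\|B_n^{(\geq3)}(a)\|_{Z^{2/3}_{2/3}}\leq C(A).
\]
\end{proposition}

\begin{proposition}\label{prop:limit}
As $n\to\infty$, we have $B_n^{(2)}\to B_\infty^{(2)}$ in $X$ and $B_n^{(\geq3)}\to B_\infty^{(\geq3)}$ in $Y$, uniformly on bounded subsets of $X$.
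\end{proposition}

\subsection{Second order and multiple backscattering}
Let $(F,\beta)$ be either $(B_n^{(2)},\frac13)$ or $(B_n^{(\geq3)},\frac23)$, evaluated at a fixed $E$. By Proposition \ref{prop:t}, $F$ is holomorphic on any given ball for $\|\cdot\|_E$ when $n$ is large. We first estimate its differential on an oscillating function. Constants may now depend on $A$.

\begin{lemma}\label{lem:atom}
Let $a,f\in C_c^\infty$, $\|a\|_E\leq A$, $\lambda\geq1+E$, and $|D^jf|\leq\lambda^jw_E$ for $j\leq3$. Suppose that either
\[
\text{\rm(i)}\ \ b=f\text{ and }\lambda=1+E,\qquad\text{or}\qquad\text{\rm(ii)}\ \ b=\lambda^{-1}Df .
\]
Then $|dF(a)b|\lesssim\lambda^{-\beta}w(E)$ for $n\geq n_0(A)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a formula for the differential.} Since $R_0$ has a symmetric kernel, the derivative of the $m$-th Born term of $u^\infty(k,\theta,-\theta)$ is $(2\pi)^{-n}\sum_{j+j'=m-1}\int q_b\,u_ju_{j'}\,dx$. By \eqref{eq:born},
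\[
dB_n^{(2)}(a)b=2\Lambda_1,\qquad dB_n^{(\geq3)}(a)b=2\sum_{j\geq2}\Lambda_j+\sum_{j,j'\geq1}\Lambda_{j,j'},
\]
where
\begin{align*}
\Lambda_j&=\frac{|\xi|^{n-2}}{\gamma_n}\int\frac{\tilde b(\xi-\eta)\,T_j(\eta)}{\eta\cdot(\xi-\eta)+i0}\,d\eta,\\
\Lambda_{j,j'}&=\frac{|\xi|^{n-2}}{\gamma_n}\iint\frac{\tilde b(\xi-\eta-\eta')\,T_j(\eta)\,T_{j'}(\eta')}{(\eta\cdot(\xi-\eta)+i0)(\eta'\cdot(\xi-\eta')+i0)}\,d\eta\,d\eta' .
\end{align*}

We start with $\Lambda_{j,j'}$. Put $\eta''=\xi-\eta-\eta'$ and write the arguments of $t_j,t_{j'},b$ as $y=|\xi|\eta/|\eta|^2$, $y'=|\xi|\eta'/|\eta'|^2$ and $E|\eta''|^2/|\xi|^2$, with $\xi/|\xi|$ in the role of $e_1$. With $E$ regarded as a parameter, the integrand is then a rotation invariant function of $(\eta,\eta',\eta'')$, homogeneous of degree $-2n$. After multiplication by $|\xi|^{-n}$ it is a density on $\R^{3n}$ modulo dilations. So we may fix $\eta''$ to be a unit vector $e$, instead of fixing $\xi$, at the cost of the factor $|\xi|^{-n}$. (To justify this, first replace each $i0$ by $i\epsilon|\eta||\eta''|$ or $i\epsilon|\eta'||\eta''|$.)

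Write $\eta=\rho\omega$ and $\eta'=\rho'\omega'$, and set
\begin{gather*}
g=(g_1,g_2,g_3)=\sqrt n\,(\omega\cdot e,\ \omega'\cdot e,\ \omega\cdot\omega'),\qquad r=(\rho^2+\rho'^2)^{1/2},\\
\zeta=g_1+\rho'g_3,\qquad\zeta'=g_2+\rho g_3,\qquad N=|e+\eta+\eta'|^2 .
\end{gather*}
Let $G=1-|g|^2/n+2g_1g_2g_3/n^{3/2}$ be the Gram determinant of $e,\omega,\omega'$. For independent uniform $\omega,\omega'$, the density of $g$ is $p_n=C_nG^{(n-4)/2}$ on the set where the Gram matrix is positive, and $C_n\to(2\pi)^{-3/2}$. We get
\begin{equation}\label{eq:Lambda}
\Lambda_{j,j'}=c_n^2\iint_{\R_+^2}\int_{\R^3}\frac{\Phi\ b(E/N)}{(\zeta+i0)(\zeta'+i0)}\,dg\,d\rho\,d\rho',\qquad\Phi=\frac{p_n(g)}N\,t_j(y)\,t_{j'}(y').
\end{equation}
The coordinates of $y$ are
\[
|y|^2=N/\rho^2,\qquad v=\zeta/\rho,\qquad\rho^2|z|^2=|e+\eta'|^2-\zeta^2/n,
\]
and those of $y'$ are symmetric.

In the coordinates $(\rho,\rho',\zeta,\zeta',g_3)$, consider
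\[
V=\rho\partial_\rho+\rho'\partial_{\rho'}-\zeta\partial_\zeta-\zeta'\partial_{\zeta'} .
\]
Its flow preserves $d\zeta/(\zeta+i0)$ and $d\zeta'/(\zeta'+i0)$, so its transpose in \eqref{eq:Lambda} is $-V-2$. We have $Vv=-2v$ and $Vv'=-2v'$. Since $N=1+|\eta-\eta'|^2+2(\rho\zeta+\rho'\zeta')/\sqrt n$,
\begin{equation}\label{eq:VN}
VN=2|\eta-\eta'|^2 .
\end{equation}

\emph{Step 2: the integral in $g$.} We return to the coordinates $(\rho,\rho',g)$, in which
\[
V=\rho\partial_\rho+\rho'\partial_{\rho'}-(g_1+2\rho'g_3)\partial_{g_1}-(g_2+2\rho g_3)\partial_{g_2}.
\]
The least eigenvalue of the Gram matrix is $\gtrsim G$. So the polynomials $N$, $|\eta-\eta'|^2$, $\rho^2|z|^2$ and $\rho'^2|z'|^2$ lie between $cG$ and $C$ times $\jb r^2$, $r^2$, $\jb{\rho'}^2$ and $\jb\rho^2$, respectively. Their derivatives under $\rho\partial_\rho$, $\rho'\partial_{\rho'}$, $\partial_g$ obey the same upper bounds. Hence the derivatives of their logarithms, and of $\log p_n$, are bounded by powers of $\jb g/G$. So are $1/|y|$ and $1/|y'|$. Such powers are harmless: $G\leq1-g_i^2/n$ for each $i$, so
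\[
p_n\,(\jb g/G)^p\leq C_p\,e^{-|g|^2/20}\qquad\text{if }n\geq n_0(p).
\]
In particular $\Phi$ vanishes to high order at $G=0$. Finally, $v$ does not depend on $g_2$, while $\partial_{g_1}v=1/\rho$ and $\nu(y)/\rho\lesssim G^{-1/2}(1+|\zeta|^{-1/2})$. Proposition \ref{prop:t} now gives, for $l,l',m\in\{0,1\}$,
\begin{multline}\label{eq:Phi}
|\partial_{g_1}^l\partial_{g_2}^{l'}V^m\Phi|\ w_E(E/N)\\
\lesssim2^{-j-j'}\,\frac{w(E)}{1+Eu}\,\jb r^{m-2}\,e^{-|g|^2/20}\,(1+|\zeta|^{-1/2})^l(1+|\zeta'|^{-1/2})^{l'}.
\end{multline}
Here $u=\operatorname{median}(1,\rho^2,\rho'^2)/\jb r^2$, and we used \eqref{eq:w1} twice to combine the three weights.

Fix $\varepsilon=1/100$. We claim that
\begin{equation}\label{eq:sing}
\Big|\int\frac{\Psi\,dg}{(\zeta+i0)(\zeta'+i0)}\Big|\lesssim\lambda^{2\varepsilon}\jb r^{\varepsilon-1}
\end{equation}
whenever $|\partial_{g_1}^l\partial_{g_2}^{l'}\Psi|\leq e^{-|g|^2/30}(\lambda+|\zeta|^{-1/2})^l(\lambda+|\zeta'|^{-1/2})^{l'}$ for $l,l'\in\{0,1\}$. Indeed, with a cutoff $\chi$ equal to $1$ near $0$, write
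\[
\frac1{\zeta+i0}=\partial_\zeta\big[\chi(\lambda\zeta)\log(\lambda\zeta+i0)\big]+O\Big(\frac\lambda{1+\lambda|\zeta|}\Big).
\]
Do the same for $\zeta'$, and integrate the first terms by parts. The result is bounded by a multiple of $\lambda^{2\varepsilon}\int e^{-|g|^2/30}|\zeta\zeta'|^{\varepsilon-1}dg$. Integration in $g_1,g_2$ yields $\jb{\rho'g_3}^{\varepsilon-1}\jb{\rho g_3}^{\varepsilon-1}$, and integration in $g_3$ gives \eqref{eq:sing}.

\emph{Step 3: the bound for $\Lambda_{j,j'}$.} We omit the common factor $2^{-j-j'}w(E)$. By \eqref{eq:Phi} and \eqref{eq:sing}, the inner integral in \eqref{eq:Lambda} is
\begin{equation}\label{eq:inner}
O\big(\lambda^{2\varepsilon}\jb r^{\varepsilon-3}(1+Eu)^{-1}\big).
\end{equation}

In case (i) we use $(1+Eu)^{-1}\leq(\lambda u)^{-3/4}$. We have $u\approx r^2$ for $r\leq1$ and $u\approx\jb{\min(\rho,\rho')}^2/r^2$ for $r\geq1$. So $u^{-3/4}\jb r^{\varepsilon-3}$ is integrable on $\R_+^2$, and we get $O(\lambda^{2\varepsilon-3/4})$.

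In case (ii) we insert a smooth cutoff in $\log r$ to the region $\lambda^{-1/2}\lesssim r\lesssim\lambda$. By \eqref{eq:inner}, the complement contributes $O(\lambda^{3\varepsilon-1})$. Inside the region, \eqref{eq:VN} gives
\[
b(E/N)=-\frac N{2\lambda|\eta-\eta'|^2}\,V\big[f(E/N)\big].
\]
We integrate by parts along $V$. By Step 2 the result is bounded by a multiple of
\[
\lambda^{2\varepsilon-1}\int_{\lambda^{-1/2}\lesssim r\lesssim\lambda}(1+r^{-2})\,\jb r^{\varepsilon-2}\,r\,dr\lesssim\lambda^{3\varepsilon-1}.
\]
In both cases the bound is $O(\lambda^{-2/3})$.

\emph{Step 4: the bound for $\Lambda_j$.} We repeat the argument with $\eta'$ absent. Now $g=\zeta=\sqrt n\,\omega\cdot e$, $G=1-g^2/n$, the density $p_n$ is a bounded multiple of $G^{(n-3)/2}$, and
\[
\Lambda_j=c_n\int_0^\infty\!\!\int\frac{p_n(g)\,t_j(y)\,b(E/N)}{N\,(g+i0)}\,dg\,d\rho,\qquad V=\rho\partial_\rho-g\partial_g,\qquad VN=2\rho^2 .
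\]
Omitting $2^{-j}w(E)$, the inner integral is
\[
O\Big(\frac{\lambda^\varepsilon\,m_j(\rho)}{\jb\rho^2\,(1+E\min(\rho^2,\rho^{-2}))}\Big).
\]
Here $m_1=1$, and $m_j=\min(\rho,(1+E)^{-1/5})$ for $j\geq2$ by the last part of Proposition \ref{prop:t}. In case (i), integration in $\rho$ gives $O(\lambda^{\varepsilon-1/2})$ for $j=1$ and $O(\lambda^{\varepsilon-7/10})$ for $j\geq2$. In case (ii), the same cutoff and integration by parts give
\[
\lambda^\varepsilon\int_0^{\lambda^{-1/2}}m_j\,d\rho+\lambda^{\varepsilon-1}+\lambda^{\varepsilon-1}\int_{\lambda^{-1/2}}^\infty\frac{m_j}{\rho^2}\,d\rho .
\]
This is $O(\lambda^{\varepsilon-1/2})$ for $j=1$ and $O(\lambda^{2\varepsilon-1})$ for $j\geq2$. Summing over $j$ and $j'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By Lemma \ref{lem:conv}(a) we may assume that $a\in C_c^\infty$. Fix $E$ and write $b^h(s)=b(e^hs)$. Note that $w_E(e^hs)\approx w_E(s)$ for $|h|\leq(1+E)^{-1}$.

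Let $b\in C_c^\infty$ and $|b|\leq w_E$. Take a mollifier $\varphi_\lambda$ of width $1/\lambda$ in the variable $\log s$, and decompose
\[
b=\varphi_{1+E}*b+\sum_{\lambda=2^m(1+E),\ m\geq0}(\varphi_{2\lambda}-\varphi_\lambda)*b .
\]
Up to constants, the first term is of type (i) in Lemma \ref{lem:atom}. The others are of type (ii), because $\varphi_{2\lambda}-\varphi_\lambda$ has mean zero. For $b^h-b$, each term acquires the factor $\min(1,\lambda|h|)$. Summing, we obtain for $|h|\leq(1+E)^{-1}$
\begin{equation}\label{eq:dF}
|dF(a)b|\lesssim(1+E)^{-\beta}w(E),\qquad|dF(a)(b^h-b)|\lesssim|h|^\beta w(E).
\end{equation}
By Cauchy's formula on a larger ball, the same bounds hold for $d^mF(a)(\,\cdot\,,b_2,\dots,b_m)$, $m\le13$, with the extra factor $\prod\|b_i\|_E$.

Now $F(a)(e^hE)=F(a^h)(E)$. So for $1\leq j\leq12$, the derivative $D^j[F(a)]$ is a linear combination of terms
\[
d^mF(a)(D^{j_1}a,\dots,D^{j_m}a),\qquad j_1\leq12,\quad j_2,\dots,j_m\leq6 .
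\]
For $j=0$ we use $F(a)=\int_0^1dF(\tau a)a\,d\tau$. By the first bound in \eqref{eq:dF}, each term is $O((1+E)^{-\beta}w(E))$. To estimate its increment, replace $a$ by $a^h$ in one place at a time. The first argument contributes $O(|h|^\beta w(E))$ by the second bound. The base point and the other arguments contribute $O(|h|\,w(E))$, since $\|D^ia^h-D^ia\|_E\lesssim|h|$ for $i\leq6$. These are the bounds that define $Z^\beta_\beta$.
\end{proof}

\subsection{The limit of large dimension}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
We first compute the limit in Lemma \ref{lem:conv}(b) for $E=1$. In the variable $S=(1+|z|^2)^{-1}$, the recursion reads $t_1=a(S)$ and
\[
t_{j+1}(v,S)=\pi^{-3/2}\int_0^\infty\!\!\int_\R e^{-\frac{(v'-v)^2}{2\ell^2}}\,\frac{a(S-S')\,S'\,t_j(v',S')}{v'+i0}\,dv'\,d\ell,\qquad\ell^2=\frac1{S'}-\frac1S .
\]
We iterate it using $S'\ell\,d\ell=-dS'/(2S')$ and
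\[
\int_\R e^{-\frac{(v'-v)^2}{2\ell^2}}\,\frac{e^{i\tau'v'}}{v'+i0}\,dv'=-i\sqrt{2\pi}\,\ell\int_{\tau'}^\infty e^{i\tau v-\ell^2\tau^2/2}\,d\tau .
\]
With $0=S_0<S_1<\dots<S_j=1$, $u_m=S_m-S_{m-1}$ and $0<\tau_1<\dots<\tau_{j-1}$, this gives
\[
t_j(0,1)=\Big(\frac{-i}{\sqrt2\,\pi}\Big)^{j-1}\int\prod_{m=1}^ja(u_m)\,\exp\Big(-\frac12\sum_{m<j}\frac{\tau_m^2\,u_{m+1}}{S_mS_{m+1}}\Big)\prod_{m<j}\frac{d\tau_m\,dS_m}{S_m}.
\]

Substitute $\tau_m=\sum_{l\leq m}u_l(\sigma_{m+1}-\sigma_l)$, with $\sigma_1=0$. Then $\tau_m-\tau_{m-1}=S_m(\sigma_{m+1}-\sigma_m)$. So the Jacobian is $\prod S_m$, and the region becomes $\sigma_1<\dots<\sigma_j$. The sum in the exponent becomes the variance $\sum u_m(\sigma_m-\bar\sigma)^2$, where $\bar\sigma=\sum u_m\sigma_m$; this is seen by adding one point at a time. The integrand is now invariant under permutations of the pairs $(u_m,\sigma_m)$ and under common translations of the $\sigma_m$. We may therefore drop the ordering and divide by $j!$. The remaining Gaussian integral equals $(2\pi)^{(j-1)/2}\prod u_m^{-1/2}$, and we obtain the $j$-th term of \eqref{eq:limit}. The same computation with $|a|$, rescaled if $S<1$, shows that the integrals in $\tau$ and $S$ converge absolutely.

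Next, each Born term converges uniformly in $E>0$ and $\|a\|_X\leq A$. Otherwise there would be sequences $n_m\to\infty$, $E_m$ and $a_m$ along which the error stays away from zero. The functions $a_m(E_m\,\cdot)$ are bounded for $\|\cdot\|_1$, so a subsequence converges locally uniformly. This contradicts Lemma \ref{lem:conv}(b) and dominated convergence in \eqref{eq:limit}. Since the terms are $O(2^{-j})$, their sums converge uniformly too. The limits inherit the bounds of Proposition \ref{prop:smooth}, and \eqref{eq:interp} gives convergence in $X$ and $Y$.
\end{proof}

\section{Construction of the potentials}\label{sec:constr}

For large finite $n$ and for $n=\infty$, define
\[
P_n(a)=\tfrac12\Big(B_n(a)+\overline{B_n(\bar a)}\Big),\qquad Q_n(a)=\tfrac1{2i}\Big(B_n(a)-\overline{B_n(\bar a)}\Big).
\]
For real $a$ these are the real and imaginary parts of the data. Take $y=e_1$ in \eqref{eq:K2} and use $\im(v'+i0)^{-1}=-\pi\delta(v')$. This shows that the quadratic term of $Q_n$ is
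\[
-\frac1{\sqrt\pi}\int_0^\infty a\Big(\frac{E\ell^2}{1+\ell^2}\Big)\,a\Big(\frac E{1+\ell^2}\Big)\frac{d\ell}{1+\ell^2}=-\frac{(a\star a)(E)}{2\sqrt\pi},
\]
which does not depend on $n$. By Lemma \ref{lem:abel} and Proposition \ref{prop:limit},
\begin{equation}\label{eq:PQ}
P_n\to P_\infty\ \text{ in }X,\qquad Q_n\to Q_\infty\ \text{ in }Y,
\end{equation}
uniformly on bounded subsets of $X$. On each ball these maps are bounded for large $n$, and their point values are holomorphic, so they are holomorphic. By Cauchy's estimates, their differentials also converge uniformly on bounded sets.

\subsection{The limiting problem}
Dirichlet's integral in \eqref{eq:limit} gives
\[
P_\infty(\kappa e^{-s})(E)=e^{-E}\sum_{j\geq0}\frac{(-1)^j\sqrt\pi\,\kappa^{2j+1}}{(2j+1)!\,\Gamma(j+\frac12)}=\kappa e^{-E}\Big(1-\frac{\kappa^2}3+\frac{\kappa^4}{90}-\frac{\kappa^6}{9450}+\cdots\Big).
\]
For $\kappa^2\le4$ the terms decrease in modulus from the second on. So the bracket is positive at $\kappa^2=3$ and negative at $\kappa^2=4$. We fix a zero $\kappa\in(\sqrt3,2)$ and put $a_0=\kappa e^{-s}$.

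\begin{lemma}\label{lem:inverse}
The maps $dP_\infty(a_0):X\to X$ and $dQ_\infty(a_0):X\to Y$ have bounded right inverses which preserve real functions.
\end{lemma}

\begin{proof}
On bounded continuous functions on $(0,\infty)$, consider
\[
I_{\mu,\delta}\,b(s)=\frac1{\Gamma(\delta)}\int_0^1u^{\mu-1}(1-u)^{\delta-1}b(su)\,du,\qquad I_{\mu,0}=I .
\]
These Mellin convolutions multiply $s^z$ by $\Gamma(z+\mu)/\Gamma(z+\mu+\delta)$. Thus $I_{\mu,\delta}I_{\mu+\delta,\delta'}=I_{\mu,\delta+\delta'}$, and the norm of $I_{\mu,\delta}$ is $\Gamma(\mu)/\Gamma(\mu+\delta)$. Differentiating \eqref{eq:limit} gives
\[
dB_\infty(a_0)=e^{-s}\sum_{j\geq0}\frac{(-i\kappa)^j}{j!}\,I_{1/2,j/2}\ e^s .
\]
Separating even and odd $j$, we get
\[
dP_\infty(a_0)b=e^{-s}L_1(e^sb),\qquad dQ_\infty(a_0)b=-\frac\kappa{\sqrt\pi}\ e^{-s}\star\big(e^{-s}L_2(e^sb)\big),
\]
where
\[
L_1=\sum_{j\geq0}\frac{(-\kappa^2)^j}{(2j)!}\,I_{1/2,j},\qquad L_2=\sum_{j\geq0}\frac{(-\kappa^2)^j}{(2j+1)!}\,I_{1,j}.
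\]
By Lemma \ref{lem:abel}, it suffices to find right inverses of $e^{-s}L_ie^s$ on $X$.

Both $L_i$ are invertible on bounded continuous functions. For $L_2$, we have $\|L_2-I\|\leq\sum_{j\geq1}4^j/((2j+1)!\,j!)<1$. For $L_1$, put $\sigma=\kappa^2/2>\frac32$ and write
\[
L_1=I-\sigma I_{1/2,1}+I_{1/2,1}W,\qquad W=\sum_{j\geq2}\frac{(-\kappa^2)^j}{(2j)!}\,I_{3/2,j-1}.
\]
Here $\|W\|\leq\frac{16}{36}+\frac{64}{2700}+\dots<\frac12$. The operator $Ub(s)=-\int_1^\infty u^{-\sigma-1/2}b(su)\,du$ has norm $(\sigma-\frac12)^{-1}<1$ and multiplies $s^z$, $z\in i\R$, by $(z+\frac12-\sigma)^{-1}$. Comparing multipliers, we see that $I-\sigma I_{1/2,1}$ has the inverse $I+\sigma U$, and that $L_1=(I-\sigma I_{1/2,1})(I+UW)$. So $L_1$ is invertible.

Now write $e^{-s}L_ie^s=I+\mathcal K$, where
\[
\mathcal Kb(s)=\int_0^1\varkappa(u)\,e^{-s(1-u)}b(su)\,du
\]
and $\varkappa$ is smooth on $(0,1]$, with $|\varkappa|+|u\varkappa'|\lesssim u^{-1/2}$. By \eqref{eq:w2}, $|b|\leq w$ implies $|\mathcal Kb|\leq Cw/(1+s)$. Fix $s_0\geq2C$. Given $f\in X$, let $\varphi$ equal $e^sf$ on $(0,s_0]$ and be constant beyond $s_0$. Then $b=e^{-s}L_i^{-1}\varphi$ solves $b+\mathcal Kb=f$ on $(0,s_0]$. This equation involves only the values of $b$ on $(0,s_0]$. On $(s_0,\infty)$ we solve for $b$ by a Neumann series. The resulting $b$ is linear in $f$, is real for real $f$, and satisfies $|b|\lesssim\|f\|_Xw$.

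Finally, $\mathcal K$ gains a derivative, since
\[
D\mathcal Kb(s)=\varkappa(1)b(s)-\int_0^1(\varkappa+u\varkappa'+s\varkappa)\,e^{-s(1-u)}b(su)\,du=O(w).
\]
If $D^lb=O(w)$ for $l\leq j$, we first apply $D^j$ under the integral defining $\mathcal K$, which only introduces powers of $s(1-u)$, and then differentiate once more as above. This gives $D^{j+1}\mathcal Kb=O(w)$. By induction in $b=f-\mathcal Kb$, this holds for $j\leq12$. Hence $\|b\|_X\lesssim\|f\|_X$.
\end{proof}

\subsection{Finite dimension}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider
\[
\cF_n(a_+,a_-)=\big(P_n(a_+)-P_n(a_-),\ Q_n(a_+)-Q_n(a_-)\big)\in X\times Y
\]
near $\mathbf a=(a_0,-a_0)$. Since $P_\infty$ is odd, $Q_\infty$ is even and $P_\infty(a_0)=0$, we have $\cF_\infty(\mathbf a)=0$ and
\[
d\cF_\infty(\mathbf a)(b_+,b_-)=\big(dP_\infty(a_0)(b_+-b_-),\ dQ_\infty(a_0)(b_++b_-)\big).
\]
By Lemma \ref{lem:inverse}, this map has a bounded right inverse $\mathcal R$ which preserves real functions.

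For real $f\in X\times Y$, put $\mathcal G_n(f)=f-\cF_n(\mathbf a+\mathcal Rf)$. Then $\mathcal G_\infty(0)=0$, and $\|d\mathcal G_\infty\|\leq\frac14$ on a small closed ball about $0$. By \eqref{eq:PQ}, $\mathcal G_n(0)\to0$, and $\|d\mathcal G_n\|\leq\frac12$ on this ball for large $n$. So $\mathcal G_n$ has a fixed point $f_n$, and $f_n\to0$. The real functions $(a_+,a_-)=\mathbf a+\mathcal Rf_n$ satisfy
\[
B_n(a_+)=B_n(a_-),\qquad\|a_\pm\mp a_0\|_X\to0 .
\]

By Proposition \ref{prop:far}, the potentials $q_{a_\pm}$ have the same backscattered far field. So do their dilations $q_\pm(x)=2n\,q_{a_\pm}(\sqrt{2n}\,x)$. Lemma \ref{lem:pot} gives the stated asymptotics with $c_*=\sqrt2\,\kappa/\pi$, and hence the signs. For large $n$ we have $|x|^2|q_\pm|\leq2c_*\sqrt n<(n-2)^2/4$, so Hardy's inequality excludes non-positive eigenvalues. Short-range potentials have no positive eigenvalues, by Kato's theorem \cite[Ch.~6]{Ya}.
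\end{proof}

\subsection{Potentials with faster decay}
The functions $a_\pm$ do not tend to zero at $s=0$. If instead $a(s)=O(s^\delta)$ with $0<\delta\leq\frac12$, then \eqref{eq:qa} gives $q_a=O(|x|^{-2-2\delta})$. In this case there is no such example.

\begin{proposition}\label{prop:faster}
Let $0<\delta\leq\frac12$ and $n\geq n_0(A,\delta)$. Then $B_n$ is injective on the set of real $a$ with $\|a\|_X\leq A$ and $|a(s)|\leq As^\delta$.
\end{proposition}

\begin{proof}
Let $a$ and $a+b$ lie in this set and have equal data. Put $\mathcal K=\int_0^1dP_\infty(a+\tau b)\,d\tau-I$. By \eqref{eq:PQ}, $\|b+\mathcal Kb\|_X=o(1)\|b\|_X$, uniformly as $n\to\infty$. By Proposition \ref{prop:smooth} and Cauchy's estimates, $\mathcal K:X\to Z^{1/3}_{1/3}$ is uniformly bounded. So \eqref{eq:interp} gives, for some $s_0=s_0(A)$,
\[
\|b\|_X\lesssim\|b+\mathcal Kb\|_X+\sup_{s\leq s_0}|b(s)|.
\]
The nonlinear terms of $P_\infty$ have order at least three, so \eqref{eq:limit} yields
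\[
|\mathcal Kb(s)|\lesssim s^\delta\int_0^1u^{-1/2}|b(su)|\,du\leq\int_0^st^{\delta-1}|b(t)|\,dt .
\]
By Gronwall's inequality, $\sup_{s\leq s_0}|b|\lesssim\|b+\mathcal Kb\|_X$. Hence $b=0$ for large $n$.
\end{proof}

\section{Inverse-square potentials in three dimensions}\label{sec:three}

Let $c\geq-\frac14$, and put $\mu_l=l+\frac12$ and $\nu_l=(\mu_l^2+c)^{1/2}$. For the potential $c|x|^{-2}$, the regular radial solutions are $|x|^{-1/2}J_{\nu_l}(k|x|)$. So $S(k)$ acts on spherical harmonics of degree $l$ as multiplication by $e^{i\theta_l}$, where $\theta_l=\pi(\mu_l-\nu_l)$; see \cite{DR}. In terms of Legendre polynomials, the kernel of $S(k)-I$ is
\[
\frac1{4\pi}\sum_{l\ge0}2\mu_l\,(e^{i\theta_l}-1)\,P_l(\theta\cdot\theta').
\]
The coefficients have the form $-i\pi c+c'/(l+1)+O(l^{-2})$. By the generating function of the $P_l$, the Abel means converge locally uniformly for $\theta'\neq\theta$. Hence the backscattered far field is a fixed multiple of $C(c)/k$, where
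\[
C(c)=\sum_{l\geq0}(-1)^l\,2\mu_l\,(e^{i\theta_l}-1)=i\sum_{l\geq0}2\mu_l\,e^{-i\pi\nu_l}.
\]
Both series are summed in the sense of Abel, and $C$ is continuous on $[-\frac14,\infty)$. We show that this curve meets itself in the triangle
\[
\mathcal T=\{\zeta\in\mathbb C:\ \re\zeta\leq0,\quad2\im\zeta+\re\zeta\geq0,\quad\im\zeta-\re\zeta\leq1.4\}.
\]

\begin{lemma}\label{lem:attr}
For some $b_0<\frac14$, the arc $C(-b)$, $0\leq b\leq b_0$, lies in $\mathcal T$ and joins the vertex $0$ to the opposite side.
\end{lemma}

\begin{proof}
For $c=-b$, $0\leq b\leq\frac14$, the numbers $\theta_l=\pi b/(\mu_l+\nu_l)$ lie in $[0,\frac\pi2]$ and decrease with $l$. Moreover
\begin{equation}\label{eq:theta}
2\mu_l\theta_l=\pi b+\theta_l^2/\pi\leq\pi/2 .
\end{equation}
Since $(1-\cos t)/t$ increases on $[0,\frac\pi2]$, the numbers $2\mu_l(1-\cos\theta_l)$ decrease to zero. Therefore
\[
\cos\theta_0-1\leq\re C\leq\cos\theta_0-1+3(1-\cos\theta_1)\leq0 .
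\]

By \eqref{eq:theta} and $0\leq t-\sin t\leq t^3/6$, we have $0\leq2\mu_l\sin\theta_l-\pi b\leq\theta_l^2/\pi$. In particular $\pi b\leq\sin\theta_0$. Also
\[
\sum_{l\text{ odd}}(\mu_l+\nu_l)^{-2}\leq2.9^{-2}+\tfrac14\big(\tfrac{\pi^2}8-1\big)<\tfrac15 .
\]
It follows that
\[
\im C=\sin\theta_0-\frac{\pi b}2+\sum_{l\geq1}(-1)^l(2\mu_l\sin\theta_l-\pi b)\geq\sin\theta_0-0.55\,\pi b .
\]

Thus $2\im C+\re C\geq2\sin\theta_0+\cos\theta_0-1-1.1\,\pi b$. For $\theta_0\leq\frac\pi3$ this is non-negative, because $1-\cos\theta_0\leq0.6\sin\theta_0$. For $\theta_0\geq\frac\pi3$ it is at least $1-1.1\,\pi/4>0$. Finally, at $b=\frac14$ we have $\theta_0=\frac\pi2$ and $\theta_1<0.27$, so $\im C-\re C\geq0.56+0.89>1.4$.
\end{proof}

\begin{lemma}\label{lem:rep}
The curve $C(c)$, $1\leq c\leq\frac94$, contains an arc in $\mathcal T\setminus\{0\}$ which joins the two sides that meet at $0$.
\end{lemma}

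\begin{proof}
Put $c=\alpha^2$. We apply the Abel--Plana formula
\[
\sum_{l\geq0}f(\mu_l)=\int_0^\infty f(\mu)\,d\mu-i\int_0^\infty\frac{f(iy)-f(-iy)}{e^{2\pi y}+1}\,dy
\]
to $f(\mu)=2\mu\exp(-i\pi\sqrt{\mu^2+\alpha^2}-\epsilon\mu)$. This function is holomorphic for $\re\mu>0$, continuous up to the boundary, and $O(|\mu|e^{\pi|\im\mu|-\epsilon\re\mu})$. Letting $\epsilon\to0$, we find
\[
C(\alpha^2)=m(\alpha)+e(\alpha),\qquad m(\alpha)=\frac2\pi\Big(\alpha-\frac i\pi\Big)e^{-i\pi\alpha}.
\]
To bound $e(\alpha)$, split the second integral at $y=\alpha$ and put $u=\sqrt{y^2-\alpha^2}$ for $y>\alpha$. Since $y\geq(3\alpha+4u)/5$ and $\alpha\geq1$,
\[
|e(\alpha)|\leq\int_0^\infty\frac{4y\,dy}{e^{2\pi y}+1}+e^{-6\pi/5}\int_0^\infty4u\cosh(\pi u)\,e^{-8\pi u/5}\,du\leq\frac1{12}+0.6\,e^{-6\pi/5}<0.1 .
\]

Now $m'(\alpha)=-2i\alpha e^{-i\pi\alpha}$. So on $[1,\frac32]$ the function $\im m$ increases from $2/\pi^2$, and $\im m-\re m$ attains its maximum $5/(\sqrt2\,\pi)<1.13$ at $\alpha=\frac54$. Hence $\im C>0$ and $\im C-\re C<1.3$ along the whole curve. At its ends,
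\[
2\im C(1)+\re C(1)\leq\frac4{\pi^2}-\frac2\pi+\frac{\sqrt5}{10}<0,\qquad\re C(\tfrac94)\geq\frac2{\pi^2}-\frac1{10}>0 .
\]
The curve therefore crosses the angle of $\mathcal T$ at $0$ without reaching the opposite side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
In a triangle, a path from a vertex to the opposite side meets every path joining the other two sides. So the arcs of Lemmas \ref{lem:attr} and \ref{lem:rep} have a common point $C(c_-)=C(c_+)$. This point is not $0$, so $c_-\neq0$.
\end{proof}

\appendix
\section{Abel integrals}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:abel}]
Put $\alpha=\frac1{12}$ and $\varpi(s)=(1+s)^{-1/2}w(s)$. Since $D(a\star b)=Da\star b+a\star Db$, each term of $D^j(a\star b)$, $j\leq12$, has a factor with at most six derivatives. It thus suffices to estimate $a\star b$ and its increments when $|a|+|Da|\leq w$ and $b$ satisfies the bounds defining $X$ for $j=0$.

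Let $k(u)=u^{-1/2}a(u)$ and $f(u)=u^{-1/2}b(u)$, extended by zero, so that $a\star b=k*f$. By \eqref{eq:w1}, $w\star w\lesssim\varpi$, which gives $|a\star b|\lesssim\varpi$. Let $d=s/(1+s)$ and $0<\delta\leq d/4$. Then
\[
(k*f)(s+\delta)-(k*f)(s)=\int_{-\delta}^s\big(k(u+\delta)-k(u)\big)\big(f(s-u)-f(s)\big)\,du+f(s)\int_s^{s+\delta}k .
\]
For $|u|\leq d/2$ we have $|f(s-u)-f(s)|\lesssim s^{-1/2}w(s)(|u|/d)^\alpha$. Since $|k|+u|k'|\lesssim u^{-1/2}$ and $\alpha<\frac12$, this range contributes
\[
O\big(s^{-1/2}w(s)\,d^{-\alpha}\delta^{\alpha+1/2}\big)=O\big(\varpi(s)(\delta/d)^{\alpha+1/2}\big).
\]
For $u\geq d/2$ we have $|k(u+\delta)-k(u)|\lesssim(\delta/d)\,u^{-1/2}w(u)$. So this range and the last term contribute $O(\varpi(s)\,\delta/d)$. This proves the first claim.

For $g\in Y$, extended by zero to negative arguments, define
\[
Jg(s)=\frac1{2\pi}\int_0^\infty\big(g(s)-e^{-s\tau}g(s-s\tau)\big)\,\tau^{-3/2}\,d\tau .
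\]
The equation $e^{-s}\star b=g$ is Abel's equation $s^{-1/2}*(e^ss^{-1/2}b)=e^sg$, and $b=Jg$ is its solution in Marchaud's form. To estimate it, let $\|g\|_Y\leq1$ and let $F_\tau(s)$ be $D^j$ of the bracket, $j\leq12$. By the definition of $Y$ and \eqref{eq:w2},
\[
|F_\tau(s)|\lesssim\varpi(s)\min\big(1,\tau(1+s)\big)^{7/12},\qquad|F_\tau(se^h)-F_\tau(s)|\lesssim\varpi(s)\,\epsilon^{7/12},
\]
where $\epsilon=(1+s)|h|\leq1$. Since
\[
\varpi(s)\int_0^\infty\min\big(\epsilon,\tau(1+s)\big)^{7/12}\,\tau^{-3/2}\,d\tau\lesssim w(s)\,\epsilon^{1/12}\qquad\text{for }0<\epsilon\le1,
\]
we conclude that $\|Jg\|_X\lesssim1$.
\end{proof}

\end{document}
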